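\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{Local Complementation by Powers of the Negahadamard Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Riera and Parker that the orbit of a
graph under Local Complementation occurs among its $\{I,H,N\}^n$ transform
spectra. Completing a square shows that each local complementation is performed
by $N$ or by $N^{-1}$, with no correction between steps. The theorem then holds
because $N^3$ is a scalar. The same calculation gives the converse and the rank
criterion for flat spectra.
\end{abstract}

\section{Introduction}
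A boolean function $p$ of $n\ge1$ variables is \emph{bent} if the Walsh-Hadamard
transform of the vector $s=(-1)^{p(\bx)}$, indexed by $\bx\in\{0,1\}^n$, is
\emph{flat}, meaning that all its entries have magnitude $1$. Riera and Parker
\cite{RP} generalised this cryptographic criterion by means of the kernels
$$ I=\mat1001,\qquad H=\frac1{\sqrt2}\mat111{-1},\qquad
   N=\frac1{\sqrt2}\mat1i1{-i}. $$
The $3^n$ tensor products of $n$ such kernels form the set $\{I,H,N\}^n$, and the
vectors $Us$, for $U$ in this set, are the \emph{spectra} of $p$.

When $p$ is quadratic, its terms of degree two are the edges of a graph. The main
theorem of \cite{RP} (Theorems 1 and 3 there) says that every graph obtained from
this one by successive \emph{Local Complementations} (LC) occurs as a spectrum of
$p$, up to a final tensor product of diagonal or anti-diagonal unitary matrices.
In this paper we prove it from one sum of two terms and one product of
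$2\times2$ matrices.

\subsection{The Quantum Background}
The vector $s$ is an unnormalised \emph{graph state}. The established proof has
two parts. The first is an identity that realises one LC by a transform at the
chosen vertex, followed by phase corrections \cite{HEB,VDD}, \cite[Theorem 2]{RP}.
The corrections do not commute with later transforms, so a second part is needed,
in which arbitrary words in transforms and corrections are reduced to normal
form. This is done in \cite{RP} with tables of relations. Riera, Jacob and Parker
\cite{RJP} express it as a factorisation of the local Clifford group, of order
$192$, into a subgroup of order $64$ and a subgroup of order $3$ generated by a
multiple of $N$.

We remove the second part by making no corrections. The uncorrected phase at a
vertex only decides whether LC there is performed by $N$ or by $N^{-1}$. Every
word that arises is then a power of a single matrix. The Clifford group,
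stabilizers and anti-diagonal matrices play no role.

The ingredients are known. That $N^3$ is a scalar is standard, and is used in
\cite{EEC,RJP}. Both papers also carry $\mathbb Z_4$-valued phases through their
graph rules, and our formula (\ref{square}) is an algebraic form of rule T(ii) of
Elliott, Eastin and Caves \cite{EEC}. Our contribution is the deduction of the
orbit theorem by choosing between $N$ and $N^{-1}$, which we have not seen
elsewhere.

\subsection{The Graphical Background}
Bouchet \cite{Bou} described LC-orbits by isotropic systems. In Goodenough's
recent account of Bouchet's ideas \cite{Goo}, an LC is a \emph{switching} of one
element of a basis of a stabilizer state. That approach ignores phases and uses
the fundamental circuits of a multimatroid. Our Lemma \ref{step} may be read as a
switching carried out directly on the vector. Brijder and Hoogeboom \cite{BH}
showed that sequences of LCs are better understood when loops are retained, and
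the parities of our diagonal entries play the part of their loops.

The converse of the orbit theorem is essentially due to Bouchet \cite{Bou} and to
Van den Nest, Dehaene and De Moor \cite{VDD}. Our proof of it follows the usual
pattern of elimination at a loop or along an edge \cite{VDD,EEC,BH}.

\subsection{The Boolean Background}
It is also shown in \cite{RP} that a spectrum of a quadratic function is flat
exactly when a modified adjacency matrix has full rank, and several generalised
bent criteria are examined. We recover the rank criterion, and the results listed
in the introduction of \cite{RP}, without autocorrelation or computer search. In
particular, a flat spectrum w.r.t.\ $\{H,N\}^n$ is found by doing LC once at each
vertex.

\subsection{Overview}
Section \ref{sec:LC} fixes notation. Section \ref{sec:main} proves the main
theorem. Section \ref{sec:bent}, on which that proof does not depend, treats the
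converse, the rank criterion and the bent criteria. No result from the literature
is assumed.

\section{Local Complementation (LC) and Quadratic Forms}\label{sec:LC}
Let $G$ be a simple graph on $\{0,\ldots,n-1\}$ with adjacency matrix $\Gamma$,
and let $p_G(\bx)=\sum_{j<k}\Gamma_{jk}x_jx_k$.

\begin{df}
\emph{LC at $v$} produces the graph $G^v$ with adjacencies
$\Gamma_{jk}+\Gamma_{vj}\Gamma_{vk}\pmod 2$, $j\ne k$. That is, it reverses
adjacency between the neighbours of $v$. The \emph{LC-orbit} of $G$ is the set of
graphs reachable from $G$ by such steps.
\end{df}

Put $\omega=e^{\pi i/4}$. For a symmetric integer matrix $A$, put
$f_A(\bx)=i^{\bx^TA\bx}$. All exponents are computed in the integers.

\begin{df}
A vector \emph{presents} $G$ if it is a power of $\omega$ times some $f_A$, where
$A\equiv\Gamma\pmod2$ off the diagonal. The diagonal of $A$ is arbitrary.
\end{df}

As $x_j^2=x_j$, the vectors that present $G$ are those of the form
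\begin{equation}\label{form}
 \omega^c\; i^{a_0x_0+\cdots+a_{n-1}x_{n-1}}\,(-1)^{p_G(\bx)},
 \qquad c,a_j\in\mathbb Z .
\end{equation}
They are flat, and differ from $(-1)^{p_G}$ by a tensor product of diagonal
unitary matrices. They include $(-1)^p$ for every $p$ of degree $\le2$ with graph
$G$.

For a $2\times2$ matrix $M$, let $M_v$ act as $M$ at position $v$ and as $I$
elsewhere. Let $S=\mathrm{diag}(1,i)$. Applying $S_v$ to $f_A$ adds $1$ to
$A_{vv}$, so $S_v^{\pm1}$ does not change the graph presented.

\section{LC and the Powers of $N$}\label{sec:main}
We have $N=HS$ and $N^{-1}=S^{-1}H$. Moreover,
\begin{equation}\label{cube}
 N^2=\frac12\mat{1+i}{1+i}{1-i}{-1+i}=\omega S^{-1}H,
 \qquad\mbox{so}\qquad N^3=\omega I .
\end{equation}

\subsection{One LC by Completing the Square}
\begin{lem}\label{step}
Let $f_A$ present $G$. Then $G^v$ is presented by $N_v^{-1}f_A$ if $A_{vv}$ is
odd, and by $N_vf_A$ if $A_{vv}$ is even.
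\end{lem}
\begin{IEEEproof}
Let $A_{vv}$ be odd. Only its value mod $4$ matters, so we may take
$A_{vv}=\varepsilon=\pm1$. Write $\bx^TA\bx=\varepsilon x_v^2+2x_vL+R$, where
$L=\sum_{j\ne v}A_{vj}x_j$ and $R$ does not involve $x_v$. For an integer $t$,
both $(1+i^\varepsilon(-1)^t)/\sqrt2$ and
$\omega^\varepsilon i^{-\varepsilon t^2}$ equal $\omega^\varepsilon$ when $t$ is
even and $\omega^{-\varepsilon}$ when $t$ is odd. Hence
\begin{equation}\label{square}
 (H_vf_A)(\bx)=i^R\,\frac{1+i^\varepsilon(-1)^{L+x_v}}{\sqrt2}
 =\omega^\varepsilon\, i^{R-\varepsilon(L+x_v)^2}=\omega^\varepsilon f_B(\bx),
\end{equation}
where
\begin{equation}\label{B}
 B_{vv}=-\varepsilon,\qquad B_{vj}=-\varepsilon A_{vj},\qquad
 B_{jk}=A_{jk}-\varepsilon A_{vj}A_{vk}\qquad(j,k\ne v).
\end{equation}
Off the diagonal and mod $2$, this is the definition of $G^v$. So $H_vf_A$
presents $G^v$, and so does $N_v^{-1}f_A=S_v^{-1}H_vf_A$.

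If $A_{vv}$ is even then $S_v$ makes it odd, and therefore $N_vf_A=H_v(S_vf_A)$
presents $G^v$.
\end{IEEEproof}

\subsection{The LC-orbit Lies Among the $\{I,H,N\}^n$ Spectra}
\begin{thm}\label{main}
Let $s=(-1)^p$, where $p$ has degree $\le2$ and graph $G$. Every graph $G'$ in the
LC-orbit of $G$ is presented by $Us$ for some $U\in\{I,H,N\}^n$.
\end{thm}
\begin{IEEEproof}
Let $G'$ be reached by LC at $v_1,\ldots,v_t$. By Lemma \ref{step} it is presented
by $N_{v_t}^{\pm1}\cdots N_{v_1}^{\pm1}s$, for a suitable choice of signs. Factors
at different positions commute, so by (\ref{cube}) this vector is a power of
$\omega$ times
$$ (N^{e_0}\otimes\cdots\otimes N^{e_{n-1}})\,s,\qquad e_j\in\{0,1,-1\}. $$
Replacing each $N^{-1}$ by $SN^{-1}=H$ does not change the graph presented.
\end{IEEEproof}

By (\ref{form}), $(-1)^{p_{G'}}=DUs$ with $D$ a tensor product of diagonal unitary
matrices. This is Theorem 3 of \cite{RP}. Theorem 1 of \cite{RP} uses the kernels
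$I,\mathsf x,\mathsf{xz}$ instead, where
$\mathsf x=\frac1{\sqrt2}\left(\begin{smallmatrix}-1&i\\i&-1\end{smallmatrix}\right)$
and $\mathsf z=\omega S$, and allows $D$ to have anti-diagonal factors. It follows
as well, since
$$ \mathsf x=\mat0{-1}i0N,\qquad \mathsf{xz}=\omega\mat{-1}00iH. $$

For instance, let $p=x_0x_1+x_1x_2$, and do LC at $1$ and then at $0$. The first
step gives $N_1s=\omega\, i^{-(x_0+x_1+x_2)^2}$, which presents the triangle. The
diagonal entry at $0$ is now odd, so the second step uses $N_0^{-1}$. The
resulting spectrum is
$(H\otimes N\otimes I)s=i^{x_0}(-1)^{x_0x_1+x_0x_2}$, which presents the star
centred at $0$.

\section{Flat Spectra and Generalised Bent Properties}\label{sec:bent}
\subsection{Flat Spectra in terms of the Adjacency Matrix}
For $U\in\{I,H,N\}^n$, form $\Gamma_U$ from $\Gamma$ by putting $1$ on the
diagonal at the positions of $N$, and deleting the rows and columns at the
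positions of $I$. The empty matrix counts as nonsingular.

\begin{thm}\label{rank}
Let $s=(-1)^p$, where $p$ has degree $\le2$ and graph $G$. If $\Gamma_U$ is
nonsingular mod $2$, then $Us$ presents a graph in the LC-orbit of $G$. Otherwise
$Us$ has a zero entry. In particular, $Us$ is flat iff $\Gamma_U$ is nonsingular
mod $2$.
\end{thm}
\begin{IEEEproof}
Let $K$ be the set of positions of $H$ and $N$, and let $H_K=\prod_{v\in K}H_v$.
As $N=HS$, we have $Us=\pm H_Kf_A$, where $f_A$ presents $G$ and the principal
submatrix $A[K]$ is $\Gamma_U$ mod $2$. We prove the two alternatives for
$H_Kf_A$ and $A[K]$, for all $A$ and $K$, by induction on $|K|$. They are clear
when $K$ is empty. Otherwise there are three cases.
\begin{enumerate}
\item \emph{Some $A_{vv}$ with $v\in K$ is odd.} By (\ref{square}),
$H_Kf_A=\omega^{\pm1}H_{K\setminus v}f_B$, where $f_B$ presents $G^v$. By
(\ref{B}), $B[K\setminus v]$ is the Schur complement of $A_{vv}$ in $A[K]$, so
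the two matrices have the same determinant mod $2$. Apply the induction
hypothesis.

\item \emph{The diagonal of $A[K]$ is even, and some $A_{uv}$ with $u,v\in K$ is
odd.} By Lemma \ref{step} and its proof, $S_vN_vf_A=\omega^{\pm1}f_C$, where $f_C$
presents $G^v$ and $C_{jk}\equiv A_{jk}+A_{vj}A_{vk}\pmod2$ for all $j,k$. From
(\ref{cube}) we get $\omega H=SH\cdot SN$, so $H_Kf_A$ is a power of $\omega$
times $S_vH_Kf_C$. Mod $2$, $C[K]$ arises from $A[K]$ by adding row $v$ to certain
other rows, so it has the same determinant. As $C_{uu}$ is odd, case 1 applies
to $C$.

\item \emph{All entries of $A[K]$ are even.} Then $A[K]$ is singular mod $2$. With
the variables outside $K$ set to $0$, $f_A$ becomes $(-1)^{\ell}$ with $\ell$
linear. Only one of the $2^{|K|}$ entries of its Walsh-Hadamard transform is
nonzero.
\end{enumerate}
\end{IEEEproof}

Theorem \ref{rank} contains the rank criteria of \cite[Lemmas 4, 6, 8 and 11]{RP}.
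With Theorem \ref{main}, it shows that the flat spectra present precisely the
graphs of the LC-orbit.

\subsection{Criteria with respect to $\{H,N\}^n$}
\begin{df}
A boolean function is \emph{bent$_4$} if at least one of its spectra w.r.t.\
$\{H,N\}^n$ is flat, and \emph{$\mathbb Z_4$-bent} if all of them are.
\end{df}

\begin{thm}\label{HN}
Every function of degree $\le2$ is bent$_4$, but $x_0x_1x_2$ is not. No boolean
function is $\mathbb Z_4$-bent.
\end{thm}
\begin{IEEEproof}
In the proof of Theorem \ref{main}, do LC once at each vertex. Then every $e_j$ is
$\pm1$, so $U\in\{H,N\}^n$, and $Us$ is flat.

For $p$ of any degree, let $F(\bz)=\sum_{\bx}s(\bx)\prod_jz_j^{x_j}$. The entries
of a spectrum w.r.t.\ $\{H,N\}^n$ are the values $2^{-n/2}F(\bz)$, with $z_j=\pm1$
at the positions of $H$ and $z_j=\pm i$ at those of $N$. For $x_0x_1x_2$ we have
$F=\prod_j(1+z_j)-2z_0z_1z_2$, and flatness requires $|F|^2=8$. But $|F|^2=4$
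whenever some $z_j=-1$, and $|F(i,i,i)|^2=20$.

For the last claim we look, as in \cite{RP}, at an extreme coefficient of $|F|^2$.
On expanding, the mean of $|F(\bz)|^2\,\overline{z_0\cdots z_{n-1}}$ over
$\{\pm1,\pm i\}^n$ is $s(1,\ldots,1)\,s(0,\ldots,0)=\pm1$. It would be $0$ if
$|F|$ were constant on that set.
\end{IEEEproof}

\subsection{Criteria with respect to $\{I,H\}^n$ and $\{I,H,N\}^n$}
\begin{df}
A boolean function is \emph{I-bent} if some transform in $\{I,H\}^n$ other than
the identity gives a flat spectrum, and \emph{Completely I-bent} if all do. The
terms \emph{I-bent$_4$} and \emph{Completely I-bent$_4$} refer in the same way to
$\{I,H,N\}^n$.
\end{df}

\begin{thm}
Every function of degree $2$ is I-bent, but $x_0x_1x_2$ is not. Every boolean
function is I-bent$_4$, and none is Completely I-bent or Completely I-bent$_4$.
\end{thm}
\begin{IEEEproof}
For degree $2$, put $H$ at the two ends of an edge and $I$ elsewhere, and use
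Theorem \ref{rank}. For $x_0x_1x_2$, Theorem \ref{HN} excludes
$H\otimes H\otimes H$. If both $I$ and $H$ occur, setting the variables at the
positions of $I$ to $0$ leaves a constant function, whose transform has a zero
entry. Finally, for any $p$, the entries of $N_vs$ are $(\pm1\pm i)/\sqrt2$, while
those of $H_vs$ are $0$ or $\pm\sqrt2$.
\end{IEEEproof}

\textbf{Remark:} Theorem 7 of \cite{RP} also lists affine functions as I-bent.
They must be excluded, by Theorem \ref{rank} with $\Gamma=0$.

\begin{df}
A quadratic function of an even number of variables is \emph{LC-bent} if $p_{G'}$
is bent for some $G'$ in the LC-orbit of its graph.
\end{df}

The following example was found by computer in \cite{RP}. We check it by the
standard method of cutting a graph along a split (see, e.g., \cite{CNN}).

\begin{thm}
The function $x_0x_4+x_3x_4+x_4x_5+x_1x_5+x_2x_5$ is not LC-bent.
\end{thm}
\begin{IEEEproof}
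On a fixed vertex set, the complete graph and the spanning stars form a family
closed under LC. Take $G_1$ on $\{0,3,4,a\}$ and $G_2$ on $\{1,2,5,b\}$, each
complete or a star. Form $G_1*G_2$ by joining every neighbour of $a$ to every
neighbour of $b$, and deleting $a$ and $b$. The given graph arises from the stars
centred at $4$ and $5$.

For $v\in\{0,3,4\}$, LC at $v$ turns $G_1*G_2$ into $G_1^v*G_2^b$ if $v$ is
adjacent to $a$, and into $G_1^v*G_2$ otherwise. The other side is symmetric. So
every graph in the orbit has this form. If $G_1$ and $G_2$ were both complete, the
graph would be $K_6$. This is impossible, as the given graph is neither complete
nor a star. Hence one of them is a star, and has two leaves other than $a$ and
$b$. These leaves give equal rows in the adjacency matrix of $G_1*G_2$, which by
Theorem \ref{rank} is not the graph of a bent function.
\end{IEEEproof}

\section{Conclusion}
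When $\mathbb Z_4$-linear phases are left in place, each LC is the action of $N$
or $N^{-1}$ at one position. The LC-orbit therefore lies among the $\{I,H,N\}^n$
spectra, because $N^3$ is a scalar and $SN^{-1}=H$. The same step is one stage of
Gaussian elimination on the modified adjacency matrix, which accounts for the rank
criterion and for the converse.

\end{document}
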